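# Ramsey imaging of optical traps below the zero-point limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trapped atoms are natural probes of optical potentials. Yet their own motion blurs the image, and cooling reduces the blur only to the zero-point spread of the wave packet. In this work, we show theoretically that this limit disappears when the motional wave function is inverted in one arm of a Ramsey interferometer. The point-spread function becomes the coherence of the atom between mirror points, which narrows as the atom gets hotter. In a harmonic trap, it is narrower than the ground state at every nonzero temperature. In any inversion-symmetric well with convex equipotential surfaces, its width is at most $\hbar/(2\sqrt{mk_BT})$, whatever the interrogation time. Surpassing the zero-point resolution by a factor $R$ along one axis raises the shot noise by $R^2$, whereas a ground-state probe loses its signal exponentially. We prove that this cost is the quantum limit for an unmodulated beam with a purely differential light shift, and we determine the three-dimensional limit for modulated beams up to a constant. A model-free extrapolation removes the back-action of the imaged beam with a rigorous error bound.

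*Introduction.*— Optical lattice clocks, quantum simulators and tweezer arrays depend on light fields that must be characterized inside the vacuum chamber. The most direct approach is to let the atoms report the local light shift [1,2]. The resolution of such a measurement is set by the region that an atom explores during the interrogation.

Ramola *et al.* [1] obtained absolute maps of dipole traps by tracking a hyperfine Ramsey phase as a function of the polarization ellipticity. In their scheme, the product of the pixel size (3.6 μm) and the Fourier resolution is proportional to the thermal velocity. The average along the line of sight must also be corrected with a model, which changes the result by about 10%. Holding the probe in a separate tight trap [3,4] removes the dependence on the interrogation time, but leaves the thermal width. Tomita *et al.* [5] combined Ramsey interferometry with ground-state cooling in a tweezer. They thereby reduced the probe to its zero-point spread of 25 nm, which they identify as the resolution limit. Motional squeezing [6] can narrow a wave packet further, but only during part of each oscillation, and it is degraded by anharmonicity.

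In this work, we show that a thermal atom can resolve finer details than an atom in the ground state, with neither squeezing nor fast modulation. The only addition to the Ramsey sequence is a spin-controlled parity operation. This operation is known from measurements of the Wigner function [7], and Winkelmann *et al.* [8] showed how to realize it in optical traps for tomography of the atomic motion. Related ideas appear in oscillator quasistates with a negative Boltzmann ratio [9], in trace formulas that recover a symmetric potential at its center from an alternating sum of eigenvalues [10], and in image-inversion microscopy [11]. To our knowledge, the use of parity to image a potential with an atom is new, as are the resolution and precision bounds derived below. All results are analytical.

*Conceptual scheme.*— An atom of mass $m$ with long-lived states $|a\rangle$ and $|b\rangle$ is held in a spin-independent trap,

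$$H_0=\frac{\mathbf p^2}{2m}+W(\mathbf r),\qquad W(-\mathbf r)=W(\mathbf r).$$

The trap center $\mathbf r=0$ is the point being probed, and it is scanned to form an image. The atom starts in the thermal state $\rho\propto e^{-\beta H_0}$, with $\beta=1/(k_BT)$.

The beam to be imaged adds the potential $\kappa_jU(\mathbf r)$ in state $j=a,b$, where $U$ is bounded but otherwise arbitrary. As in Ref. [1], the differential coupling $\eta=\kappa_b-\kappa_a=\eta_s+\eta_v\epsilon$ has a scalar and a vector part and is controlled by the ellipticity $\epsilon$. We write $\kappa=\max_j|\kappa_j|$.

After a first $\pi/2$ pulse, the beam is switched on for a time $t$. The inversion $\Pi:\mathbf r\to-\mathbf r$ is then applied to the $|b\rangle$ component only. A second $\pi/2$ pulse with control phase $\varphi_R$ yields the fringe

$$P_a=\tfrac12+\tfrac12\,\mathrm{Re}\big(Ze^{i\varphi_R}\big),\qquad Z=\mathrm{tr}\big(V_a^\dagger\,\Pi\,V_b\,\rho\big),\tag{1}$$

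where $V_j=e^{iH_0t/\hbar}e^{-i(H_0+\kappa_jU)t/\hbar}$.

The Ramsey phase measures a local average of the potential:

$$Z=C\Big(1-\frac{i\eta t}{\hbar}\,\bar U\Big)+O(U^2),\qquad \bar U=\int K(\mathbf r)\,U(\mathbf r)\,d^3r.\tag{2}$$

The point-spread function and the contrast are

$$K(\mathbf r)=\frac{\langle-\mathbf r|\rho|\mathbf r\rangle}{C},\qquad C=\mathrm{tr}(\Pi\rho).\tag{3}$$

To see this, expand $V_j=1-(i\kappa_j/\hbar)\int_0^tU(\tau)\,d\tau+\dots$, where $U(\tau)=e^{iH_0\tau/\hbar}Ue^{-i H_0\tau/\hbar}$. The operators $\rho$, $\Pi$ and $H_0$ commute with each other. Hence $\mathrm{tr}[\rho\,\Pi\,U(\tau)]=C\bar U$ at all times, which gives Eq. (2). The higher orders are bounded later.

Without the inversion, $K$ would be the atomic density. With it, $K$ is the coherence between the points $\mathbf r$ and $-\mathbf r$, and it does not depend on $t$. Interrogating $N$ atoms at the steepest point of the fringe gives the shot-noise uncertainty

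$$\delta U=\frac{\hbar}{|\eta|\,t\,C\sqrt N}.\tag{4}$$

*Spatial resolution.*— We first consider one axis of a harmonic trap, with frequency $\omega$ and zero-point spread $\sigma_0=\sqrt{\hbar/2m\omega}$. The thermal density matrix is given by Mehler's formula,

$$\langle x'|\rho|x\rangle\propto\exp\Big[-\frac{(x+x')^2}{8\sigma_0^2}\tanh\frac{\beta\hbar\omega}{2}-\frac{(x-x')^2}{8\sigma_0^2}\coth\frac{\beta\hbar\omega}{2}\Big].$$

Setting $x'=x$ gives the usual thermal variance $\sigma_T^2=\sigma_0^2\coth(\beta\hbar\omega/2)$. Setting $x'=-x$ gives a Gaussian $K$ of variance $s^2$. The contrast is $(1-q)\sum_n(-q)^n$, with $q=e^{-\beta\hbar\omega}$. We thus obtain

$$s=\frac{\sigma_0^2}{\sigma_T}<\sigma_0,\qquad C=\tanh\frac{\beta\hbar\omega}{2}=\frac{s^2}{\sigma_0^2}.\tag{5}$$

Heating the atom therefore sharpens the image by the same factor by which it widens the cloud. The reason is that even levels have an antinode at the center and odd levels a node, so that their alternating sum survives only there.

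For several axes, both $K$ and $C$ factorize. An axis that needs no sharpening can be left in its ground state at no cost in contrast.

The gain is largest for fine structures. For a grating $U\propto\cos kx$, a ground-state probe has the response $e^{-k^2\sigma_0^2/2}$. Deconvolution cannot restore this loss without amplifying the noise equally. The present response is $Ce^{-k^2s^2/2}$, which for $k\sigma_0>\sqrt2$ is maximal at $s^2=2/k^2$:

$$Ce^{-k^2s^2/2}=\frac{2}{e\,k^2\sigma_0^2}.\tag{6}$$

An exponential loss is thus replaced by an algebraic one. At $k\sigma_0=5$, the two responses are $3.7\times10^{-6}$ and $0.029$. The number of atoms needed to see the grating then differs by a factor of $6\times10^7$.

The effect does not rely on harmonicity. Let $W$ be continuous, confining and inversion symmetric, and let all sets $\{W\le E\}$ be convex. Then $K\geq0$, and for every unit vector $\mathbf e$,

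$$\int(\mathbf e\cdot\mathbf r)^2K(\mathbf r)\,d^3r\le\ell_T^2,\qquad \ell_T=\frac{\hbar}{2\sqrt{mk_BT}}.\tag{7}$$

The resolution is set by the thermal de Broglie length, whatever the size and shape of the trap.

To prove Eq. (7), we use the Feynman–Kac formula. It expresses $\langle-\mathbf r|e^{-\beta H_0}|\mathbf r\rangle$ as the limit $L\to\infty$ of an integral over chains $\mathbf r_0=\mathbf r,\ \mathbf r_1,\dots,\mathbf r_L=-\mathbf r$, with weight proportional to

$$\exp\Big[-\frac{mL}{2\hbar^2\beta}\sum_{l=0}^{L-1}|\mathbf r_{l+1}-\mathbf r_l|^2\Big]\;\prod_{l=0}^{L-1}e^{-\beta W(\mathbf r_l)/L}.\tag{8}$$

The weight is positive, so $K\ge0$ and $C>0$.

Now let $\mathbf r_0$ vary as well. Because the chain ends at the mirror image of its starting point, the first factor can be normalized to a centered Gaussian probability measure $\nu$. Under $\nu$, the density of $\mathbf r_0$ is proportional to the free propagator from $\mathbf r$ to $-\mathbf r$, namely $\exp(-2mr^2/\hbar^2\beta)$. Its variance is $\ell_T^2$ in every direction.

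Each factor $e^{-\beta W/L}$ is the integral of the indicator functions of its superlevel sets, which are symmetric and convex. The product in Eq. (8) is therefore a positive superposition of indicators of symmetric convex sets $A$ of chains. The Khatri–Šidák inequality [12] states that

$$\nu(A\cap S)\ge\nu(A)\,\nu(S)$$

for any centered Gaussian measure, any such $A$, and any symmetric slab $S$.

We take $S=\{|\mathbf e\cdot\mathbf r_0|\le x\}$, integrate over the sets $A$, and let $L\to\infty$. For every $x$, the function $K$ then puts at least as much weight in the slab as a Gaussian of width $\ell_T$. This implies Eq. (7).

The same representation bounds the contrast. The free propagator from $\mathbf r$ to $-\mathbf r$ integrates to $1/8$, and all $\mathbf r_l$ have the same distribution under $\nu$. Jensen's inequality thus gives $\mathrm{tr}(\Pi e^{-\beta H_0})\ge e^{-\beta\bar W}/8$, where $\bar W$ is the average of $W$ over the Gaussian of width $\ell_T$. By the Golden–Thompson inequality, the partition function is at most its classical value $Q$. Hence

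$$C\ge \frac{e^{-\beta\bar W}}{8Q}.$$

At high temperature, the contrast therefore falls no faster than the peak phase-space density.

Because $K$ is even, Eq. (7) also bounds the systematic error of the absolute potential:

$$|\bar U-U(0)|\le\min\Big\{\sqrt3\,\ell_T\sup|\nabla U|,\ \tfrac32\,\ell_T^2\sup\|\mathrm{Hess}\,U\|\Big\}.\tag{9}$$

This bound includes the line of sight and requires no model of $W$.

*Alkali atoms.*— The controlled inversion can be produced by making the holding trap elliptically polarized, so that its frequency depends on the spin [8]. Half a period of harmonic motion equals $\Pi$ up to a phase. The operation is therefore exact in a harmonic trap if the two frequencies satisfy $\omega_a\tau=j\pi$ and $\omega_b\tau=(j+1)\pi$ for a duration $\tau$ and an integer $j$. The remaining constant phase is calibrated with the imaged beam off. The leading anharmonicity of an optical trap is common to both spin states and cancels [8].

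For the Cs transition of Ref. [1] at 866 nm, $\eta_v=1.75$, which corresponds to $\kappa_a=1-3\epsilon/4$ and $\kappa_b=1+\epsilon$. If the holding trap has this wavelength and $\omega=2\pi\times100$ kHz, the choice $j=10$ requires $\epsilon\approx0.11$ and $\tau\approx52$ μs.

The operation need not be very precise. A phase error $\alpha$ per vibrational quantum replaces $s^2$ by $\sigma_0^2(1-qe^{i\alpha})/(1+qe^{i\alpha})$. To first order, this is a change of at most $|\alpha|\sigma_0^2/2$, so $|\alpha|\ll2C$ suffices.

TABLE I. Width of the point-spread function from Eq. (5), for $\omega=2\pi\times100$ kHz. At $T=10$ μK, the contrast with inversion is 0.24 per axis.

| | $^{133}$Cs | $^{87}$Rb | $^{23}$Na |
|---|---|---|---|
| Thermal atom at 10 μK, $\sigma_T$ | 40 nm | 50 nm | 97 nm |
| Ground state, $\sigma_0$ | 19.5 nm | 24 nm | 47 nm |
| Thermal atom at 10 μK with inversion, $s$ | 9.5 nm | 11.7 nm | 23 nm |

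Table I shows that an atom at 10 μK resolves twice as finely as a ground-state atom. For Cs probing a standing wave of period 433 nm, the three rows underestimate the modulation depth by 16%, 3.9% and 0.9%, before any correction.

With $|\eta|=1.75$, $t=200$ μs and $N=500$, Eq. (4) gives $\delta U/h\approx90$ Hz for one sharpened axis and 1.6 kHz for three. The larger gain of Eq. (6) applies to potentials with subwavelength structure, such as near fields and dark-state lattices [13].

*Quantum limit.*— We now ask whether another scheme could reach the same resolution with less noise. Consider any estimator whose mean responds to a weak potential as $\int KU$, based on $N$ independent atoms. For a test potential $U=\mathcal A f$, let $G$ be the generator of changes of $\mathcal A$ at $\mathcal A=0$. The quantum Fisher information per atom is at most $4\|G\|^2$. The quantum Cramér–Rao bound [14] then gives

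$$\delta U\ge\frac{\big|\int Kf\big|}{2\|G\|\sqrt N}.\tag{10}$$

We first treat one axis of a static harmonic trap, with the beam held constant during each oscillation period. We allow any initial state, any ancillas, any operations between periods, and any final measurement. For a general point-spread function, we define the resolution by

$$s^{-2}=\int_0^\infty k\,\hat K(k)\,dk,\qquad \hat K(k)=\int K(x)\cos kx\,dx,$$

assuming absolute convergence. For a Gaussian, $s$ is the rms width. If the total exposure $t$ is a whole number of periods, then

$$\delta U\ge\frac{\hbar}{2\kappa\,t\sqrt N}\,\frac{\sigma_0^2}{s^2}.\tag{11}$$

By Eqs. (4) and (5), the inversion scheme meets this bound up to the factor $2\kappa/|\eta|$, at every resolution. The factor is exactly 1 for a purely differential shift, $\kappa_a=-\kappa_b$. It is 2 for Cs at 866 nm with $\epsilon=-1$.

To prove Eq. (11), we take as test potential the filter kernel of tomographic back-projection,

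$$f(x)=\sigma_0^2\int_0^\infty k\,e^{-\gamma k^2\sigma_0^2/2}\cos kx\,dk,\qquad\gamma>0.$$

The oscillator eigenstates satisfy $\langle n|\cos kx|n\rangle=e^{-y/2}L_n(y)$, where $y=k^2\sigma_0^2$ and $L_n$ is a Laguerre polynomial. Therefore

$$\langle n|f|n\rangle=\frac12\int_0^\infty e^{-(1+\gamma)y/2}L_n(y)\,dy=\frac1{1+\gamma}\Big(\frac{\gamma-1}{\gamma+1}\Big)^n,\tag{12}$$

which has modulus at most 1. Averaging over a period removes the off-diagonal elements of $f$. Each period thus contributes to $G$ an operator of norm at most $2\pi\kappa/(\hbar\omega)$, and intermediate operations only rotate these contributions unitarily. Hence $\|G\|\le\kappa t/\hbar$. Since $\int Kf\to\sigma_0^2/s^2$ as $\gamma\to0$, Eq. (10) gives Eq. (11). In this limit Eq. (12) tends to $(-1)^n$, which explains why parity is the optimal weight.

The argument extends to several axes with rationally independent frequencies, a constant beam and a fixed initial state. The spectrum is then nondegenerate, so the time average of a product of test potentials converges strongly to its diagonal part. For a product point-spread function and $t\to\infty$, Eq. (11) holds with the factor $\prod_i\sigma_{0,i}^2/s_i^2$. The inversion scheme again attains it up to $2\kappa/|\eta|$.

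Sharpening all three axes by $R=\sigma_0/s$ thus costs $R^6$ in such a trap. Control within an oscillation period can lower this cost, but not below the order $R^2$.

To make this precise, let the power and the ellipticity vary arbitrarily, with $|\kappa_j|\le\kappa$, and allow arbitrary position-independent spin operations. Let the spin-independent harmonic trap have fixed principal axes, a moving center, and time-dependent curvatures of at most $m\omega^2$. The initial state and the measurement remain arbitrary. If $K\ge0$, $\int r^2K\le3s^2$, and $t$ is a multiple of $\pi/\omega$, then

$$\delta U\ge\frac{\hbar}{14\,\kappa\,t\sqrt N}\,\frac{\sigma_0^2}{s^2}.\tag{13}$$

The proof adapts the standard duality argument for dispersive estimates [15]. We take $f=e^{-r^2/2s^2}$, so that $\int Kf\ge e^{-3/2}$ by Jensen's inequality. Let $f_\tau=f(\mathbf r(\tau))$ in the Heisenberg picture of the holding trap. Since $f\ge0$, a time window $I$ of length $\pi/\omega$ contributes at most $(\kappa/\hbar)\|\int_If_\tau\,d\tau\|$ to $\|G\|$.

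This operator equals $J^\dagger J$, where $J$ maps a state $\psi$ to the function $\tau\mapsto f_\tau^{1/2}\psi$. Using $\|J^\dagger J\|=\|JJ^\dagger\|$ and the Schur test, we find

$$\Big\|\int_If_\tau\,d\tau\Big\|\le\sup_{\tau\in I}\int_I\big\|f_\tau^{1/2}f_{\tau'}^{1/2}\big\|\,d\tau'.\tag{14}$$

Along each axis, $[x(\tau),x(\tau')]=i\hbar b$. As a function of $\tau'$, $b$ solves the homogeneous equation of motion, with $b=0$ and slope $1/m$ at $\tau'=\tau$. Sturm's comparison theorem gives $\hbar|b|\ge2\sigma_0^2|\sin\phi|$ within the window, where $\phi=\omega(\tau'-\tau)$.

For two operators with this commutator, $g(x(\tau))\,g(x(\tau'))$ has the squared Hilbert–Schmidt norm $(\int g^2)^2/(2\pi\hbar|b|)$. For $g=e^{-x^2/4s^2}$, this equals $s^2/(\hbar|b|)$. Multiplying over the three axes gives

$$\big\|f_\tau^{1/2}f_{\tau'}^{1/2}\big\|\le\min\Big\{1,\Big(\frac{s^2}{2\sigma_0^2|\sin\phi|}\Big)^{3/2}\Big\}.$$

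The window covers one period of $|\sin\phi|$. We use $\sin\phi\ge2\phi/\pi$ on $[0,\pi/2]$, together with $\int_0^\infty\min\{1,(c/\phi)^{3/2}\}\,d\phi=3c$. The right side of Eq. (14) is then at most $(3\pi/2\omega)\,s^2/\sigma_0^2$. Summing over the windows gives $\|G\|\le3\kappa ts^2/(2\hbar\sigma_0^2)$. Equation (13) follows from Eq. (10) and $3e^{3/2}<14$.

For $s\le\sigma_0$, the scaling of Eq. (13) is attained by stroboscopic probing [16] of a squeezed state in an isotropic trap. Choose a pure state whose variance per axis reaches its minimum $s^2/2$ twice per period. At a time $\tau$ from a minimum, the variance is at most $s^2/2+2\sigma_0^4\omega^2\tau^2/s^2$.

Switching the beam on for $\omega|\tau|\le\sqrt3\,s^2/(2\sigma_0^2)$ keeps the mean variance at or below $s^2$. The duty cycle is $\sqrt3\,s^2/(\pi\sigma_0^2)$. An ordinary Ramsey measurement then gives

$$\delta U=\frac{\pi}{\sqrt3}\,\frac{\hbar}{|\eta|\,t\sqrt N}\,\frac{\sigma_0^2}{s^2}.$$

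This variant is more efficient in three dimensions, but it needs ground-state cooling, squeezing and an accurately harmonic trap.

*Nonlinear response.*— The imaged beam exerts both a common and a differential force on the atom, and its inhomogeneity dephases the fringe. We bound these effects for any symmetric holding trap, without a model of $U$. The first result is

$$\big|Z-Ce^{-i\eta t\bar U/\hbar}\big|\le2\,(\kappa\,t\,u_{\rm rms}/\hbar)^2,\qquad u_{\rm rms}^2=\mathrm{tr}\big[\rho\,(U-\bar U)^2\big].\tag{15}$$

Only the variation of the potential across the atom enters. The phase itself may be arbitrarily large.

To derive Eq. (15), we factor out the phase due to the constant $\bar U$ and replace $U$ by $u=U-\bar U$. Stationarity gives $\|u(\tau)\rho^{1/2}\|_2=u_{\rm rms}$ in the Hilbert–Schmidt norm. With $V_j(\tau',\tau)$ the interaction-picture propagator, Duhamel's formula applied once and twice gives

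$$V_j-1=-\frac{i\kappa_j}{\hbar}\int_0^tV_j(t,\tau)\,u(\tau)\,d\tau=-\frac{i\kappa_j}{\hbar}\int_0^tu(\tau)\,d\tau-\frac{\kappa_j^2}{\hbar^2}\iint_{\tau<\tau'}u(\tau')V_j(\tau',\tau)\,u(\tau)\,d\tau\,d\tau'.$$

We insert these expressions into

$$Z-C=\mathrm{tr}[\Pi(V_b-1)\rho]+\mathrm{tr}[(V_a-1)^\dagger\Pi\rho]+\mathrm{tr}[(V_a-1)^\dagger\Pi(V_b-1)\rho].$$

In the first two traces we use the second expression, whose linear term drops out because $\int Ku=0$. In the last trace we use the first expression. Since $\Pi$ commutes with $\rho^{1/2}$, the Cauchy–Schwarz inequality bounds the three traces by $\kappa_b^2/2$, $\kappa_a^2/2$ and $|\kappa_a\kappa_b|$, each times $(tu_{\rm rms}/\hbar)^2$. Their sum proves Eq. (15).

For a strongly varying beam, the nonlinearity can be removed by scanning its power. We use Chebyshev differentiation, as in Hamiltonian learning [17]. Suppose that $|U-U_c|\le B$ everywhere, with known constants $U_c$ and $B$, and that $C$ has been calibrated with the beam off. Scale the power by $\mu\in[0,1]$ and define

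$$Y(\mu)=\mathrm{Im}\big[Z(\mu)\,e^{i\mu\eta tU_c/\hbar}\big].$$

For a suitable $\varphi_R$, each atom returns an outcome $\pm1$ with mean $Y(\mu)$. By Eq. (2), $Y'(0)=-\eta tC(\bar U-U_c)/\hbar$ exactly.

The Dyson series about any real $\mu$ bounds the $k$th derivative of the propagator for $\mu\kappa_j(U-U_c)$ by $(\kappa tB/\hbar)^k$. The product rule then gives

$$|Y^{(k)}(\mu)|\le\Lambda^k,\qquad \Lambda=2\kappa tB/\hbar.$$

Interpolate $Y$ at the points $\mu_k=\sin^2(k\pi/2M)$, $k=0,\dots,M$, and write the slope of the interpolant at zero as $\sum_kw_kY(\mu_k)$. The weights alternate in sign. Applying the rule to the Chebyshev polynomial $T_M(1-2\mu)$ therefore shows that $\sum_k|w_k|=2M^2$. If each atom is measured at $\mu_k$ with probability $|w_k|/2M^2$, the statistical error of the slope is at most $2M^2/\sqrt N$.

Since $\prod_{k=1}^M\mu_k=M/4^{M-1}$, the interpolation error of the slope is at most

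$$\frac{\Lambda^{M+1}}{(M+1)!}\prod_{k=1}^M\mu_k\le\frac{4\Lambda\,(\Lambda/4)^M}{M!}.$$

We choose $t$ such that $\Lambda=M$ and use $M!\ge\sqrt{2\pi M}\,(M/e)^M$. The total rms error of the estimate of $\bar U$ then obeys

$$\delta U_{\rm tot}\le\frac{4\kappa B}{|\eta|\,C}\Big[\frac M{\sqrt N}+\Big(\frac e4\Big)^M\Big]\le\frac{4\kappa B}{|\eta|\,C}\;\frac{1.3\ln N+2}{\sqrt N},\tag{16}$$

where the last step takes $M=\lceil1.3\ln N\rceil$ and $N\ge2$. Equation (16) accounts for the quantum motion and both forces to all orders, at any beam strength.

Together, Eqs. (9) and (16) show that the accuracy has no floor set by the wave packet. In a three-dimensional harmonic trap, $C\propto\ell_T^6$ at high temperature. Choosing $\ell_T\propto(\ln N/\sqrt N)^{1/7}$ makes the error on $U(0)$ vanish at this same rate for every bounded potential with bounded gradient.

*Conclusions.*— We have shown that the resolution of Ramsey imaging is limited neither by thermal motion nor by the zero-point spread. A spin-controlled inversion turns the thermal de Broglie length into the resolution, at a noise cost that is optimal for unmodulated beams up to the factor $2\kappa/|\eta|$. Our analysis assumes a thermal initial state and an ideal inversion. It omits heating and spin decoherence, which will limit the interrogation time in practice, while the finite depth of the holding trap will limit the usable temperature. Because the inversion is controlled by polarization, it can act on all sites of a uniform lattice or tweezer array at once, which makes the scheme suitable for parallel imaging.
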